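\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\F}{{\mathbb F}_p}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sect}[1]{\vspace{9mm}\centerline{\bf\large #1}\nopagebreak}
\newcommand{\para}[1]{\vspace{3mm}\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf STEENROD OPERATIONS AND THE EXACT RANGE\\[1mm]
OF THE JONES ISOMORPHISM.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{0.2mm}

\noindent{\bf Abstract.} {\small Let $X$ be a connected space and $p$ a prime.
The Jones map $HH_*N^*(X;\F)\to H^*(X^{S^1};\F)$ is a homomorphism of unstable
algebras over the Steenrod algebra. We prove that it is an isomorphism if and
only if it is onto, and that this happens exactly when $\pi_1X$ is a finite
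$p$-group and every $H_i(X;\F)$ is finite. In all other cases we find the first
degree in which it fails. We also determine the range of the corresponding
isomorphism for Hochschild homology over tori and, when $\pi_1X$ is a finite
$p$-group, over spheres. The case of spheres rests on a theorem about
completions: if a simply connected space is not of finite type mod $p$, then
infinitely many homotopy groups of its $p$-profinite completion are not
metrizable.}

\noindent\rule{\textwidth}{0.2mm}

\para{Introduction.}

Fix a prime $p$ and write $N^*X$ for the algebra of normalized cochains of a
space $X$ over $\F$. Its Hochschild homology, which we grade cohomologically, is
related to the free loop space by the map
\[
J_X: HH_*N^*X\longrightarrow H^*(X^{S^1};\F)
\]
of J.D.S. Jones \cite{Jo}. B. Ndombol and J.-C. Thomas \cite{NT} constructed
Steenrod operations on $HH_*N^*X$. Their main theorem says that, for
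$1$-connected $X$, the map $J_X$ identifies them with the operations of the free
loop space. D. Chataur and J.-C. Thomas \cite{CT} lifted this to an equivalence
of $E_\infty$-algebras, for $X$ $1$-connected and {\it of finite type}. Here and
below, this means that each $H_i(X;\F)$ is finite. M. Ungheretti \cite{Un}
observed that this assumption is already used tacitly in \cite{Jo}. The
convergence theorems of W. Dwyer \cite{Dw} and B. Shipley \cite{Sh} allow finite
$p$-groups as fundamental groups, and there are parallel results for the mapping
spaces $X^K$ in \cite{PT}, \cite{Fr} and \cite{Po}. For the map $J_X$, these
works provide sufficient conditions. This leads to three questions.

\vspace{2mm}
{\it
\noindent (Q.1) Which unstable algebra is $HH_*N^*X$, when $X$ is arbitrary?

\noindent (Q.2) For exactly which $X$ is $J_X$ an isomorphism of unstable
algebras?

\noindent (Q.3) What is the answer when the circle is replaced by a torus or a
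sphere?}
\vspace{2mm}

For a finite complex $K$, let $HH^K(X)$ be the Hochschild homology of $N^*X$ over
$K$, and $J^K_X:HH^K(X)\to H^*(X^K;\F)$ the comparison map (1.2). The case
$K=S^1$ is the one above. A space is {\it $p$-finite} if it has finitely many
components, and each of them has finitely many non-trivial homotopy groups, all
finite $p$-groups. The answer to (Q.1) follows formally from $p$-adic homotopy
theory (\cite{Mo}, \cite{Man}, \cite{Fr}, \cite{Lu}). We record it as our
starting point.

\para{Theorem A.} {\it For every space $X$ and every finite complex $K$ there is
a natural isomorphism
\[
HH^K(X)\cong\colim_{X\to Y}H^*(Y^K;\F),\qquad Y\ p\mbox{-finite},
\]
under which $J_X^K$ is induced by the maps $X^K\to Y^K$. Hence $HH^K(X)$ is an
unstable algebra over the ordinary Steenrod algebra and $J^K_X$ is a homomorphism
of such algebras. No other structure natural in $X$ has this property.}

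\vspace{3mm}
Our first main result answers (Q.2) for all connected spaces.

\para{Theorem B.} {\it Let $X$ be a connected space.

\noindent 1) If $\pi_1X$ is not a finite $p$-group, then $J_X$ is not onto in
degree $0$.

\noindent 2) If $\pi_1X$ is a finite $p$-group and $n$ is the least integer such
that $H_n(X;\F)$ is infinite, then $J_X$ is bijective in degrees $<2n-2$. In
degree $2n-2$ it is injective and not onto.

\noindent 3) The following are equivalent: (i) $J_X$ is an isomorphism of unstable
algebras; (ii) $J_X$ is onto; (iii) $X$ is of finite type and $\pi_1X$ is a finite
$p$-group.}

\vspace{3mm}
The failure cannot be repaired by changing the map, because every natural
transformation $HH_*N^*X\to H^*(X^{S^1};\F)$ has its image inside that of $J_X$
(1.5).

Question (Q.3) is harder for spheres. A space $X$ with infinite homology may have
$\Omega^dX$ contractible, and then $J_X^{S^d}$ is onto. One has to find a kernel,
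and it is found in the homotopy of the $p$-profinite completion $\widehat X$. The
following result is an analogue of Serre's theorem \cite{Se} on the homotopy
groups of finite complexes.

\para{Theorem C.} {\it If $X$ is $1$-connected and not of finite type, then the
profinite group $\pi_j\widehat X$ is non-metrizable, and in particular non-zero,
for infinitely many $j$.}

\vspace{3mm}
This applies even to an Eilenberg--Mac Lane space $K(V,2)$, where $V$ is an
infinite $\F$-vector space. With it we prove:

\para{Theorem D.} {\it Let $X$ be a connected space.

\noindent 1) For $d\geq1$ the following are equivalent: (i) $J^K_X$ is an
isomorphism of unstable algebras for every finite complex $K$ of dimension
$\leq d$; (ii) $J^K_X$ is onto for the torus $K=T^d$; (iii) $X$ is of finite type
and $\pi_1X,\dots,\pi_dX$ are finite $p$-groups.

\noindent 2) Let $d\geq2$ and assume that $\pi_1X$ is a finite $p$-group, possibly
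trivial. Then $J^{S^d}_X$ is an isomorphism of unstable algebras if and only if
$X$ is of finite type, $\pi_dX$ is a finite $p$-group and
$\Hom(\Z/p^\infty,\pi_{d-1}X)=0$.}

\vspace{3mm}
The sufficiency of the conditions in theorems B and D comes from the
Eilenberg--Moore method of the works cited above, and we include proofs for
completeness. Our contribution is their necessity, the sharp degree $2n-2$, and
theorem C. The closest earlier converse known to us is in \cite{Dw}, where
nilpotence of the action of $\pi_1$ is shown to be necessary for strong
convergence of the Eilenberg--Moore spectral sequence. Theorem B.1 is an
elementary counterpart of it. It is also known that completion need not preserve
finite limits; see \cite{Ha}. We do not obtain a criterion for an arbitrary single
complex $K$ (4.5).

\vspace{2mm}
The contents are as follows.

\S1 - Proof of theorem A.

\S2 - Proof of theorem B.

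\S3 - Proof of theorem C.

\S4 - Proof of theorem D.

Appendix A - Estimates for the Eilenberg--Moore map.

Appendix B - A detection lemma.

\sect{\S1 - Proof of theorem A.}

\para{1.1 Preliminaries.} Spaces are Kan complexes, and (co)homology has
coefficients in $\F$. Fibres, limits, colimits and tensor products of spaces,
complexes and algebras are the derived ones. A complex $M$ {\it lies in degrees
$\geq a$} if $H^iM=0$ for $i<a$. We write $\tau_mX$ for the $m$-th Postnikov
section and $X\langle m\rangle$ for the $m$-connected cover.

The $p$-finite spaces are of finite type, are closed under finite limits, and fall
into countably many homotopy types. A minimal Kan complex representing one of them
has finitely many simplices in each dimension.

\para{1.2 Hochschild homology over $K$.} The complex $N^*X$ is naturally an
$E_\infty$-algebra \cite{BF}, and the cohomology of any $E_\infty$-algebra carries
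natural algebraic Steenrod operations \cite{May}. If $A$ is an $E_\infty$-algebra,
let $K\otimes A$ be the colimit, in $E_\infty$-algebras, of the constant diagram
on $K$ with value $A$. This is the $E_\infty$ form of the construction of
\cite{Pi}. It preserves colimits in each variable, and pushouts of algebras are
relative tensor products. In particular
$S^1\otimes A\simeq A\otimes_{A\otimes A}A$ is the Hochschild complex.

We put $HH^K(X)=H^*(K\otimes N^*X)$. Evaluation at the points of $K$ gives a map
of $E_\infty$-algebras
\[
J^K_X:K\otimes N^*X\longrightarrow N^*(X^K),
\]
natural in $K$ and $X$. We use the same symbol in cohomology. For the standard
simplicial circle it is given by the cross products
$(N^*X)^{\otimes k+1}\to N^*(X^{k+1})$ and the evaluations
$\Delta^k\times X^{S^1}\to X^{k+1}$. This is the map $J_X$ of Jones, in its
homotopy coherent form (compare \cite{CT}, \cite{Un}).

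\para{1.3 Profinite spaces.} The references are \cite{Mo}, \cite[\S3]{Lu} and
\cite{BHH}. A {\it $p$-profinite space} is a pro-object $Z=\{Y_i\}$ in the
$\infty$-category of $p$-finite spaces. It may be indexed by a directed set. One
puts $N^*Z=\colim N^*Y_i$ and, in the pointed case, $\pi_jZ=\lim\pi_jY_i$. Fibres,
the objects $Z^K$, Postnikov sections and connected covers are formed levelwise,
and fibre sequences have long exact homotopy sequences. The functor $H^*$ takes
cofiltered limits to colimits, and $\pi_*$ takes them to limits.

The {\it completion} $X\to\widehat X$ is the universal map from $X$ to a
$p$-profinite space, namely the system of all maps $X\to Y$ with $Y$ $p$-finite.
Since $K(\Z/p,n)$ is $p$-finite, $H^*\widehat X=H^*X$ for every $X$. If $X$ is
connected, or $1$-connected, then so is $\widehat X$. We use two further facts.

\vspace{2mm}
\noindent{\bf F1} {\it A map of $p$-profinite spaces is an equivalence if it is
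bijective on $H^*$. A map of pointed connected $p$-profinite spaces is an
equivalence if it is bijective on $\pi_*$.} In particular, an $r$-connected $Z$ can
be represented by $r$-connected spaces $Y_i$.

\vspace{2mm}
\noindent{\bf F2} {\it If $X$ is $1$-connected and of finite type, then its
Postnikov sections are of finite type, and there are natural exact sequences
\[
0\to\Ext(\Z/p^\infty,\pi_jX)\to\pi_j\widehat X\to
\Hom(\Z/p^\infty,\pi_{j-1}X)\to0 .
\]
The map $\pi_jX\to\pi_j\widehat X$ is the canonical map to the first term.}
Indeed, such spaces are characterized by the finiteness of the kernel and the
cokernel of $p$ on each $\pi_jX$. For them $\widehat X$ is the truncated
Bousfield--Kan tower, so that \cite[III.6 and VI.5.1]{BK} apply.

\para{1.4 Proposition.} {\it Let $X$ be of finite type, and assume that
$\pi_1X,\dots,\pi_dX$ are finite $p$-groups at every base point. Then $J^K_X$ is an
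isomorphism whenever $\dim K\leq d$. In particular $J^K_Y$ is an isomorphism for
all $K$ when $Y$ is $p$-finite.}

\para{Proof.} We use induction on the dimension and on the number of cells. The
empty complex and the discs are trivial cases. Let $K=K'\cup_{S^{j-1}}D^j$ with
$j=\dim K\leq d$. Then $X^K\simeq X^{K'}\times_BX$, where $B=X^{S^{j-1}}$, a point
if $j=0$. The space $B$ has finitely many components, and their fundamental groups
are finite $p$-groups. Each fibre of $X\to B$ is empty or equivalent to
$\Omega^jX$, which is of finite type by repeated use of A.3.b. By A.2.a,
\[
N^*(X^K)\simeq N^*(X^{K'})\otimes_{N^*B}N^*X .
\]
The algebra $K\otimes N^*X$ is the corresponding pushout, so the induction
hypothesis gives the result.

\para{1.5 End of the proof of theorem A.} We have $N^*X\simeq\colim N^*Y$, a
filtered colimit over the maps to $p$-finite spaces. By 1.2 and 1.4,
\[
K\otimes N^*X\simeq\colim K\otimes N^*Y\simeq\colim N^*(Y^K)=N^*(\widehat X^K)
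\]
as $E_\infty$-algebras. Naturality identifies $J^K_X$ with the map induced by
$X^K\to\widehat X^K$. Thus $HH^K(X)$, with its algebraic Steenrod operations, is a
filtered colimit of cohomology algebras of spaces. It therefore vanishes in negative
degrees and satisfies instability, the Cartan formula, the Adem relations and
$P^0=id$. Any finite set of classes comes from a single $HH^K(Y)$, where the
structure is forced by 1.4. This proves uniqueness.

The same remark about classes gives:

\vspace{2mm}
\noindent$(\star)$ {\it The image of $J^K_X$ consists of the classes $(f^K)^*y$,
where $f:X\to Y$ is a map to a $p$-finite space and $y\in H^*(Y^K)$. It contains
the image of every transformation $HH^K(X)\to H^*(X^K)$ natural in $X$.}

\para{1.6 Lemma.} {\it Let $F\to X\to B$ be a fibre sequence, where $B$ is connected
and of finite type and $\pi_1B$ is a finite $p$-group.

a) $\widehat F$ is the fibre of $\widehat X\to\widehat B$.

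b) If $B$ is $p$-finite and $J^K_X$ is an isomorphism, then so is $J^K_F$.}

\para{Proof.} The space $\Omega B$ is of finite type by A.3.b. So A.2.a, applied to
$*\to B$, gives $N^*F\simeq N^*X\otimes_{N^*B}\F$. Applying A.2.a levelwise, we see
that the fibre of $\widehat X\to\widehat B$ has the same cochains. Now a) follows
from F1.

For b), the space $B^K$ is $p$-finite, so
$N^*(F^K)\simeq N^*(X^K)\otimes_{N^*(B^K)}\F$. Since $K\otimes-$ preserves pushouts,
$J^K_F$ is the pushout of the equivalences $J^K_X$, $J^K_B$ and $J^K_*$.

\sect{\S2 - Proof of theorem B.}

\para{2.1 The rank of a class.} Let $G$ be a loop space, ordinary or $p$-profinite,
with multiplication $\mu$. For $u\in H^NG$, let $\rk u$ be the least number of cross
products whose sum is $\mu^*u\in H^N(G\times G)$. We put $\rk u=\infty$ if there is
no such expression. Clearly $\rk(u+v)\leq\rk u+\rk v$. If $u$ is pulled back along a
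loop map $G\to G'$ with $G'$ of finite type, the K\"unneth formula gives
\begin{equation}\label{rank}
\rk u\leq\dim H^{\leq N}G'.
\end{equation}
By $(\star)$, every class in the image of $J_X$ therefore restricts to a class of
finite rank on $\Omega X$.

\para{2.2 Proof of part 1.} The group $H^0(X^{S^1})$ consists of the class functions
on $\pi_1X$. Let $\delta$ be the characteristic function of the identity. If $\delta$
is in the image of $J_X$, it is pulled back along some $f:X\to Y$ with $Y$
$p$-finite. For $g\in\ker\pi_1f$ we then have $\delta(g)=\delta(1)$, so $g=1$. Thus
$\pi_1X$ embeds in the finite $p$-group $\pi_1Y$.

\para{2.3 Proof of part 2.} Note that $n\geq2$. Put $A=N^*X$. Since $X^{S^1}$ is the
pullback of the diagonal of $X$ along itself, $J_X$ factors as
\[
A\otimes_{A\otimes A}A\longrightarrow A\otimes_{N^*(X\times X)}A
\longrightarrow N^*(X^{S^1}).
\]
The cross product $H^*X\otimes H^*X\to H^*(X\times X)$ is injective, and it is
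bijective in degrees $<2n$. So the cone of $A\otimes A\to N^*(X\times X)$ lies in
degrees $\geq2n$. By A.1.c, the cone of the first arrow lies in degrees $\geq2n-1$.

The fibre of the diagonal is $\Omega X$, whose homology is finite in degrees $<n-1$
by A.3.b. By A.2.b, the cone of the second arrow lies in degrees $\geq2n-2$. Hence so
does the cone of $J_X$. This says that $J_X$ is bijective in degrees $<2n-2$ and
injective in degree $2n-2$.

We now construct a class of degree $2n-2$ outside the image. By A.3.c there are
$a_1,a_2,\ldots\in H_{n-1}\Omega X$ whose suspensions in $H_nX$ are linearly
independent. Complete these suspensions to a basis, and let $x_k\in H^nX$ be the
coordinate function of the suspension of $a_k$. Define $y_k\in H^{n-1}(X^{S^1})$ by
\[
\langle y_k,z\rangle=\langle x_k,ev_*([S^1]\times z)\rangle ,
\qquad ev:S^1\times X^{S^1}\to X .
\]
On any given homology class almost all the $y_k$ vanish. The diagonal of a homology
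class is a finite sum of cross products, so the same is true of the products
$y_{2k-1}y_{2k}$. Therefore
\[
w=\sum_{k\geq1}y_{2k-1}\,y_{2k}\ \in\ \Hom(H_{2n-2}(X^{S^1}),\F)=H^{2n-2}(X^{S^1})
\]
is well defined. Denote restriction to $\Omega X$ by a bar. The class $\bar y_k$ is a
cohomology suspension, hence primitive, and
$\langle\bar y_k,a_l\rangle=\pm\delta_{kl}$. It follows that the infinite matrix
$\langle\mu^*\bar w,a_k\times a_l\rangle$ is block diagonal, with blocks
$\left(\begin{smallmatrix}0&\pm1\\ \pm1&0\end{smallmatrix}\right)$. So
$\rk\bar w=\infty$, and by 2.1 the class $w$ is not in the image of $J_X$.

\para{2.4 Proof of part 3.} Proposition 1.4 with $d=1$ and theorem A show that (iii)
implies (i). Obviously (i) implies (ii). Parts 1 and 2 show that (ii) implies (iii).

\para{2.5 Examples.} a) For an infinite wedge of $2$-spheres, $J_X$ is not onto in
degree $2$. A finiteness assumption must therefore be understood in
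\cite[Theorem B]{NT}.

b) If $X=K(\Z/q,1)$ for a prime $q\neq p$, then $HH_*N^*X=\F$, while $H^0(X^{S^1})$
has dimension $q$. So the condition that $X$ be nilpotent of finite type with finite
fundamental group, quoted in \cite{Un} from \cite{AF}, has to be supplemented by a
condition on the order of $\pi_1X$. Nor is nilpotence necessary, as
${\mathbb R}P^2$ shows for $p=2$.

c) The map $J_X$ need not be injective. Let $X$ be a closed aspherical integral
homology $3$-sphere. A map $X\to S^3$ of degree one gives
$HH_*N^*X\cong H^*((S^3)^{S^1})$, which is non-zero in arbitrarily high degrees. But
each component of $X^{S^1}$ is equivalent to a covering space of $X$, and so has no
cohomology above degree $3$.

\sect{\S3 - Proof of theorem C.}

\vspace{3mm}
The infinite sum used in 2.3 has no meaning in the cohomology of a general
$p$-profinite space. We shall use its partial sums instead, together with a uniform
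bound on ranks. The bound comes from Baire's theorem, as in the familiar proof that a
closed verbal subgroup of a profinite group has finite width. For an ordinary space
$E$, we give $H^NE=\Hom(H_NE,\F)$ the topology of pointwise convergence. It is a
compact Hausdorff group, and induced maps are continuous.

\para{3.1 Lemma.} {\it a) For a space $X$, a finite complex $K$ and a $p$-finite
space $Y$, the set
\[
S^N(X,K,Y)=\{(f^K)^*y\ :\ f:X\to Y,\ y\in H^N(Y^K)\}
\]
is closed in $H^N(X^K)$.

b) Let $H$ be a compact Hausdorff abelian group and
$\rho:H\to{\mathbb N}\cup\{\infty\}$ a subadditive function. If $H$ is covered by
countably many closed sets on each of which $\rho$ is bounded, then $\rho$ is
bounded.}

\para{Proof.} a) Take $Y$ with finitely many simplices in each dimension. The
simplicial maps $X\to Y$ then form a closed subset of a product of finite sets, hence
a compact space. A cycle $z$ of $X^K$ involves only finitely many non-degenerate
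simplices of $X$. So $f\mapsto\langle(f^K)^*y,z\rangle$ is locally constant, and
$f\mapsto(f^K)^*y$ is continuous. Since $H^N(Y^K)$ is finite, our set is a finite
union of compact sets.

b) The function $\rho$ is finite everywhere. By Baire's theorem one of the closed
sets has an interior point. Finitely many of its translates cover $H$, and
subadditivity gives the bound.

\para{3.2 Countable approximation.} Call an abelian pro-$p$ group $A$ {\it small} if
it is metrizable, and {\it large} otherwise. Thus $A$ is small when its Pontryagin
dual is countable. Since this dual is a $p$-torsion group, it is equivalent to ask
that the group $\Hom(A,\Z/p)$ of continuous homomorphisms be countable. An extension
of small groups is small.

Let $X$ be pointed and $1$-connected. Write $Z=\widehat X=\{Y_i\}_{i\in I}$, with $I$
directed and each $Y_i$ $1$-connected. There is a countable directed subset
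$I_0\subset I$ such that, for $Z_0=\{Y_i\}_{i\in I_0}$,
\[
\pi_jZ\to\pi_jZ_0\ \mbox{ is onto for all $j$, and bijective if $\pi_jZ$ is small.}
\]
To see this, let $D_i$ be the finite group $\bigoplus_j\Hom(\pi_jY_i,{\mathbb Q}/\Z)$.
Start with a countable non-empty set of indices at which all characters of the small
groups $\pi_jZ$ are represented. Add an upper bound for each pair of its elements.
For each of its elements $i$, and each element of $D_i$ which vanishes in
$\colim_ID_i$, add an index at which that element vanishes. Repeat this step
countably often, and let $I_0$ be the union. Then $\colim_{I_0}D_i\to\colim_ID_i$ is
injective, and its image contains the characters of the small groups. Duality gives
the assertion.

For $i\in I_0$, let $X_i$ and $Z_i$ be the fibres of $X\to Y_i$ and $Z\to Y_i$. They
are connected, and $Z_i=\widehat{X_i}$ by 1.6.a. The fibre of $Z\to Z_0$ is
\[
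Z'=\lim_{i\in I_0}Z_i,\qquad\mbox{and}\qquad \pi_jZ'=\ker(\pi_jZ\to\pi_jZ_0).
\]
Every $\pi_jZ_0$ is small. Hence $Z'$ is $1$-connected, {\it $\pi_jZ'$ is zero if
$\pi_jZ$ is small, and it is large if $\pi_jZ$ is large.}

\para{3.3 End of the proof of theorem C.} Suppose first that every $\pi_jZ$ is small.
Then $Z\simeq Z_0$ by F1, so $H^*X=H^*Z_0$ is countable. The dual of an infinite
vector space is uncountable, so $X$ is of finite type, contrary to the hypothesis.

It remains to show that there cannot be a greatest $m$ with $\pi_mZ$ large. Suppose
that there is one. Then $m\geq2$ and $\pi_jZ'=0$ for $j>m$. Put
$A=\pi_mZ'\subset\pi_mZ$, and consider
\[
\kappa:\ G=K(A,m)=Z'\langle m-1\rangle\longrightarrow Z'\longrightarrow Z .
\]
For $u\in H^NX=H^NZ$ put $\rho(u)=\rk\kappa^*u$.

\vspace{2mm}
First, we show that {\it $\rho$ is bounded on each $H^NX$.} Let $i\in I_0$, and let
$Y$ be a connected $p$-finite space with $Y\simeq\tau_mY$. Let $S(i,Y)$ be the set of
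$u\in H^NX$ whose restriction to $X_i$ lies in $S^N(X_i,*,Y)$. These sets are closed
by 3.1.a, and there are countably many of them.

They cover $H^NX$. Indeed, $Z'\to\lim_{I_0}\tau_mZ_i$ is an equivalence by F1, so
\[
\colim_{I_0}H^N(\tau_mZ_i)\cong\colim_{I_0}H^NZ_i .
\]
Hence, for a suitable $i$, the restriction of a given $u$ to $Z_i$ comes from
$\tau_mZ_i$, and thus from a space $Y$ as above.

If $u\in S(i,Y)$, then $\kappa^*u$ is pulled back along a map
$G\to Z_i=\widehat{X_i}\to Y$. This map lifts to $Y\langle m-1\rangle=K(\pi_mY,m)$.
The lift is induced by a continuous homomorphism $A\to\pi_mY$, so it is a loop map.
By (\ref{rank}), $\rho(u)\leq\dim H^{\leq N}K(\pi_mY,m)$. Now 3.1.b applies.

\vspace{2mm}
Secondly, we show that {\it $\rho$ is unbounded in some degree.} Let
$\chi:\pi_mZ\to\Z/p$ be a non-zero continuous homomorphism. It comes from a
homomorphism $\pi_mY_i\to\Z/p$ for some $i\in I$. Push the last $k$-invariant of
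$\tau_mY_i$ forward along this homomorphism. We obtain a $1$-connected $p$-finite
space $Y_\chi\simeq\tau_mY_\chi$ with $\pi_mY_\chi=\Z/p$, and a map $Z\to Y_\chi$
inducing $\chi$.

By lemma B.2, $Y_\chi$ has a cohomology class of positive degree whose restriction
$\theta_\chi$ to $K(\Z/p,m)$ remains non-zero on $K(\Z,m)$. Its pullback
$u_\chi\in H^*Z$ satisfies
\[
\kappa^*u_\chi=K(\chi|_A,m)^*\,\theta_\chi .
\]
There are uncountably many $\chi$. Only countably many vanish on $A$, because
$\pi_mZ/A=\pi_mZ_0$ is small. So there are uncountably many restrictions $\chi|_A$,
whereas $H^*K(\Z/p,m)$ is countable. We can therefore find $\chi_1,\chi_2,\ldots$,
linearly independent on $A$, for which all the $\theta_{\chi_k}$ are equal to one
class $\theta$. Let $N$ be its degree, let $\bar\theta\neq0$ be its image in
$H^NK(\Z,m)$, and put $u_k=u_{\chi_k}$.

Fix $s\geq 1$, and choose $a_1,\dots,a_{2s}\in A$ with $\chi_k(a_l)=\delta_{kl}$ for
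$k,l\leq2s$. The first $s$ of these elements and the last $s$ define two maps
$\alpha,\alpha':K(\Z,m)^s\to G$. The composite
$\mu\circ(\alpha\times\alpha'):K(\Z,m)^{2s}\to G$ pulls $\kappa^*u_k$ back to the copy
of $\bar\theta$ on the $k$-th factor. Hence, for
$w_s=\sum_{k=1}^su_ku_{s+k}\in H^{2N}X$,
\[
(\alpha\times\alpha')^*\mu^*\kappa^*w_s
=\sum_{k=1}^s pr_k^*\bar\theta\times pr_k^*\bar\theta .
\]
The classes $pr_k^*\bar\theta\in H^N(K(\Z,m)^s)$ are linearly independent, so
$\rho(w_s)\geq s$. As $s$ is arbitrary, this contradicts the first step in degree
$2N$. Theorem C is proved.

\sect{\S4 - Proof of theorem D.}

\para{4.1 Proof of part 1.} By 1.4 and theorem A, (iii) implies (i), and (i) implies
(ii). Assume (ii), and let $E$ be the component of the constant maps in
$X^{T^{d-1}}$. The space $E^{S^1}$ is a union of components of $X^{T^d}$. By
$(\star)$, each of its cohomology classes comes from $(Y^{T^{d-1}})^{S^1}$ for some
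map $X\to Y$ with $Y$ $p$-finite. Since $Y^{T^{d-1}}$ is $p$-finite, $J_E$ is onto.

By theorem B, $E$ is of finite type and $\pi_1E$ is a finite $p$-group. The space $X$
is a retract of $E$, so it is of finite type. For any pointed space $W$, the group
$\pi_i(W^{S^1})$ at the constant loop contains copies of $\pi_iW$ and $\pi_{i+1}W$.
By induction, $\pi_1E$ contains copies of $\pi_1X,\dots,\pi_dX$. This proves (iii).

\para{4.2 Proposition.} {\it Let $X$ be $1$-connected and $d\geq2$. If $J_X^{S^d}$ is
an isomorphism, then $\pi_dX\to\pi_d\widehat X$ is an isomorphism of finite
$p$-groups, and $\pi_j\widehat X$ is small for every $j\geq d$.}

\para{Proof.} We keep the notation of 3.2. In degree $0$, the map $J_X^{S^d}$
restricts continuous functions on $\pi_dZ$ to functions on $\pi_dX$. As in 2.2, its
surjectivity shows that $\pi_dX$ embeds in some $\pi_dY_i$, hence also in $\pi_dZ$.
Its injectivity shows that the image in $\pi_dZ$ is dense. A finite dense subgroup is
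the whole group, which proves the first assertion.

Suppose that the second assertion fails. Let $r\geq1$ be least such that
$\pi_{d+r}Z$ is large. By 3.2, $G=\Omega^dZ'$ is $(r-1)$-connected. Hence
$H^rG=\Hom(\pi_{d+r}Z',\Z/p)$ is uncountable and consists of primitive classes.

Consider the Serre spectral sequence of $G\to(Z')^{S^d}\to Z'$, obtained as a colimit
over a system of $1$-connected spaces representing $Z'$. The only possible
differential on $H^rG$ is the transgression. It vanishes because the constant maps
form a section. So the restriction
\[
\colim_{i\in I_0}H^r(Z_i^{S^d})=H^r((Z')^{S^d})\longrightarrow H^rG
\]
is onto. Since $I_0$ is countable, there are an index $i\in I_0$ and classes
$y_1,y_2,\ldots\in H^r(Z_i^{S^d})$ whose restrictions $\bar y_k$ to $G$ are linearly
independent.

By 1.6.b, $J^{S^d}_{X_i}$ is an isomorphism. By theorem A, it identifies
$H^{2r}(Z_i^{S^d})$ with the compact group $H=H^{2r}(X_i^{S^d})$. For $u\in H$, let
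$\rho(u)$ be the rank of the restriction to $G$ of the corresponding class on
$Z_i^{S^d}$. By $(\star)$, the countably many closed sets $S^{2r}(X_i,S^d,Y)$, with
$Y$ connected and $p$-finite, cover $H$. If $u$ belongs to the set attached to $Y$,
its restriction to $G$ is pulled back along a loop map
$G\to\Omega^dZ_i\to\Omega^dY$. So $\rho(u)\leq\dim H^{\leq2r}\Omega^dY$ by
(\ref{rank}). By 3.1.b, $\rho$ is bounded on $H$.

On the other hand, let $w_s=\sum_{k=1}^sy_{2k-1}y_{2k}$. The component of
$\mu^*\bar w_s$ in bidegree $(r,r)$ is
\[
\sum_{k=1}^s\bigl(\bar y_{2k-1}\times\bar y_{2k}
+(-1)^r\,\bar y_{2k}\times\bar y_{2k-1}\bigr).
\]
Hence $\rho(w_s)\geq2s$ for every $s$, a contradiction.

\para{4.3 Proof of part 2: necessity.} Suppose that $J^{S^d}_X$ is an isomorphism. By
1.6.b, applied to $X\to K(\pi_1X,1)$, the same holds for the universal cover. If the
cover satisfies the three conditions of the theorem, then so does $X$, by A.3.a and
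the finiteness of $\pi_1X$. So we may assume that $X$ is $1$-connected.

By 4.2 and theorem C, $X$ is of finite type. By 4.2 again, $\pi_dX$ is a finite
$p$-group and maps onto $\pi_d\widehat X$. The exact sequence of F2 now gives
$\Hom(\Z/p^\infty,\pi_{d-1}X)=0$.

\para{4.4 Proof of part 2: sufficiency.} Assume the three conditions. We first show
that $\Omega^dX\to\Omega^d\widehat X$ is bijective on $H^*$. By 1.6.a, neither side
changes when $X$ is replaced by its universal cover. So for this step we may take $X$
$1$-connected.

Put $P=\tau_dX$. By F2 and A.3.b, the spaces $P$ and $X\langle d\rangle$ are of finite
type. By F2 and our conditions, $\pi_d\widehat P=\pi_dX$, $\pi_j\widehat P=0$ for
$j>d$, and $\widehat{X\langle d\rangle}$ is $d$-connected. By 1.6.a,
$\widehat{X\langle d\rangle}$ is the fibre of $\widehat X\to\widehat P$. Hence the loop
map $\Omega^dX\to\Omega^d\widehat X$ is a bijection between finite sets of components,
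and on the identity components it is
\[
\Omega^d(X\langle d\rangle)\longrightarrow\Omega^d\widehat{X\langle d\rangle}.
\]
For $0\leq k<d$, the space $\Omega^k(X\langle d\rangle)$ is $1$-connected and of finite
type. Applying 1.6.a to the path fibrations of these spaces, we find that the displayed
map is bijective on $H^*$. By translation the same holds on every component.

We return to the given $X$. The base point of $S^d$ makes $J^{S^d}_X$ a map of
$N^*X$-modules. By 1.5 and A.2.a, applying $-\otimes_{N^*X}\F$ to it yields
$N^*(\Omega^d\widehat X)\to N^*(\Omega^dX)$, which we have just shown to be an
equivalence. So its cone $M$ satisfies $M\otimes_{N^*X}\F\simeq0$. By theorem A, $M$
lies in degrees $\geq-1$, and A.1.b then forces $M\simeq0$. Theorem D is proved.

\para{4.5 Examples and a remaining question.} a) Let $X=K(V,2)$, with $V$ an infinite
$\F$-vector space, and let $d\geq3$. Then $X^{S^d}\simeq X$, so $J^{S^d}_X$ is onto. By
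theorem D it is not injective, however large $d$ is. So for spheres, unlike tori,
surjectivity is not enough.

b) Some assumption on $\pi_1X$ is needed in theorem D.2. Let $X$ be an infinite wedge of
circles, and $\Gamma$ the pro-$p$ completion of $\pi_1X$. This is a free pro-$p$ group,
so $\widehat X\simeq K(\Gamma,1)$ by F1. For $d\geq2$ we get
$\widehat X^{S^d}\simeq\widehat X$ and $X^{S^d}\simeq X$. Thus $J^{S^d}_X$ is an
isomorphism, although $X$ is not of finite type.

c) Let $X$ be connected with $\pi_1X$ a finite $p$-group, and suppose that a sphere
$S^d$, $d\geq1$, is a homotopy retract of $K$. Then $J^{S^d}_X$ is a retract of $J^K_X$.
So $J^K_X$ can be an isomorphism only if $X$ is of finite type. We do not know whether
this conclusion holds for every connected $K$ with $\widetilde H_*K\neq0$, for instance
for ${\mathbb C}P^2$.

\sect{Appendix A - Estimates for the Eilenberg--Moore map.}

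\vspace{3mm}
Part a) of lemma A.2 is the cochain form of Dwyer's theorem (\cite{Dw},
\cite[\S1.1]{Lu}). We give the proof because 2.3 needs its quantitative version.

\para{A.1 Lemma.} {\it Let $A$ be a differential graded algebra lying in degrees
$\geq0$, with $H^0A=\F$. Let $M$ and $M'$ be a right and a left $A$-module, lying in
degrees $\geq a$ and $\geq b$ respectively.

a) $M\otimes_AM'$ lies in degrees $\geq a+b$.

b) If $A$ is augmented, $H^aM\to H^a(M\otimes_A\F)$ is injective.

c) If $A_0\to A$ is a map of such algebras whose cone lies in degrees $\geq c$, then the
cone of $M\otimes_{A_0}M'\to M\otimes_AM'$ lies in degrees $\geq a+b+c-1$.}

\para{Proof.} Let $\bar A$ be the cone of the unit, so that its suspension $s\bar A$ lies
in degrees $\geq0$. The bar construction gives $M\otimes_AM'$ an exhaustive increasing
filtration with quotients $M\otimes(s\bar A)^{\otimes k}\otimes M'$, $k\geq0$. These lie
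in degrees $\geq a+b$, which proves a). For $M'=\F$, the terms with $k\geq1$ show that
the cone of $M\to M\otimes_A\F$ lies in degrees $\geq a$, which proves b). Finally, the
cone of $(s\bar A_0)^{\otimes k}\to(s\bar A)^{\otimes k}$ lies in degrees $\geq c-1$, as
one sees by changing one factor at a time. This proves c).

\para{A.2 Lemma.} {\it Let $B$ have finitely many components, each with a finite
$p$-group as fundamental group. Given maps $f:X\to B$ and $E\to B$, consider
\[
e:N^*X\otimes_{N^*B}N^*E\longrightarrow N^*(X\times_BE).
\]

a) If the fibres of $E\to B$ are of finite type, then $e$ is an equivalence.

b) If the homology of these fibres is finite in degrees $<r$, and the homology of $X$ and
$B$ is finite in degrees $<n$, then the cone of $e$ lies in degrees $\geq n+r-1$.}

\para{Proof.} Both sides split over the components of $B$, so assume $B$ connected. A
local system $\mathcal L$ is a functor from the $\infty$-groupoid $B$ to complexes, and
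we write $N^*(B;\mathcal L)$ for its limit. Let $Q(\mathcal L)$ be the cone of
\[
N^*X\otimes_{N^*B}N^*(B;\mathcal L)\longrightarrow N^*(X;f^*\mathcal L).
\]
The functor $Q$ is exact. The cone of $e$ is $Q(\mathcal L)$ for the system
$\mathcal L_b=N^*E_b$ of cochains on the fibres.

Let $\mathcal L^{\leq j}\to\mathcal L$ be the truncation which keeps the cohomology in
degrees $\leq j$. Limits preserve the property of lying in degrees $>j$. Hence
$N^*(B;\mathcal L)=\colim_jN^*(B;\mathcal L^{\leq j})$, and likewise over $X$. So
$Q(\mathcal L)=\colim_jQ(\mathcal L^{\leq j})$. The augmentation ideal of $\F[\pi_1B]$ is
nilpotent. Therefore $\mathcal L^{\leq j}$ is a finite iterated extension of constant
systems, each given by a subquotient $W$ of some $H^iE_b$, placed in degree $i$. If $W$
is finite then $Q(W)\simeq0$. This proves a).

For b) only the terms with $i\geq r$ contribute. So it suffices to show that $Q(W)$ lies
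in degrees $\geq n-1$ for any vector space $W$ in degree $0$. For $T=B$ or $T=X$, the map
$H^*T\otimes W\to\Hom(H_*T,W)$ is injective, and bijective in degrees $<n$. So the cone
$C_T$ of $N^*T\otimes W\to N^*(T;W)$ lies in degrees $\geq n$. By A.1.a, so does
$N^*X\otimes_{N^*B}C_B$. Finally, $Q(W)$ is the cone of the map
$N^*X\otimes_{N^*B}C_B\to C_X$, so it lies in degrees $\geq n-1$.

\para{A.3 Lemma.} {\it Let $F\to E\to B$ be a fibre sequence, where $B$ is connected and
$\pi_1B$ is a finite $p$-group.

a) If $B$ and $F$ are of finite type, so is $E$.

b) If $H_jB$ is finite for $j\leq n$ and $H_jE$ is finite for $j<n$, then $H_jF$ is finite
for $j<n$, and $H_nF\to H_nE$ has finite cokernel.

c) If $n\geq2$ and $H_jB$ is finite for $j<n$, then the suspension
$H_{n-1}\Omega B\to H_nB$ has finite cokernel.}

\para{Proof.} We use the Serre spectral sequence. The augmentation ideal of $\F[\pi_1B]$
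is finite and nilpotent. So a module with finite coinvariants is finite, and $H_s(B;M)$ is
finite whenever $H_sB$ and $M$ are. This gives a).

For b), let $j<n$ and suppose that $H_tF$ is finite for $t<j$. The differentials arriving
at $E_{0,j}$ have finite sources, and $E^\infty_{0,j}\subset H_jE$ is finite. So the
coinvariants $E^2_{0,j}$ of $H_jF$ are finite, and hence so is $H_jF$. The cokernel of
$H_nF\to H_nE$ is then filtered by the finite groups $E^\infty_{s,n-s}$, $1\leq s\leq n$.

For c), applying b) to $\widetilde B\to B\to K(\pi_1B,1)$ reduces us to a $1$-connected
$B$. In the spectral sequence of the path fibration, the image of the suspension is
$E^n_{n,0}\subset H_nB$. The differentials $d^2,\dots,d^{n-1}$ leaving $E_{n,0}$ have
finite targets, because $H_j\Omega B$ is finite for $j<n-1$ by b).

\sect{Appendix B - A detection lemma.}

\vspace{3mm}
Counting maps from $BV$ into a finite Postnikov system is a known technique; compare
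\cite{Gr}. It relies on the following special case of a theorem of Lannes \cite{La}.

\para{B.1 Theorem.} {\it Let $Y$ be $1$-connected and of finite type, and let $V$ be a
finite elementary abelian $p$-group. Then $[BV,Y]$ maps bijectively onto the set of
homomorphisms of unstable algebras $H^*Y\to H^*BV$.}

\para{B.2 Lemma.} {\it Let $m\geq2$, and let $Y$ be a $1$-connected $p$-finite space with
$\pi_mY=\Z/p$ and $\pi_jY=0$ for $j>m$. Then the composite
\[
K(\Z,m)\longrightarrow K(\Z/p,m)=Y\langle m-1\rangle\longrightarrow Y
\]
is non-zero in reduced cohomology.}

\para{Proof.} Suppose not, and let $V=(\Z/p)^v$. By B.1, every composite
$BV\to K(\Z,m)\to Y$ is null. Put $P=\tau_{m-1}Y$. The exact sequence of pointed sets
\[
[BV,\Omega P]\longrightarrow H^mBV\longrightarrow[BV,Y]
\]
shows that the image of the first arrow contains all reductions of integral classes. In
particular it contains the image of the Bockstein $\beta$.

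The groups $\pi_j\Omega P$ are finite $p$-groups and vanish for $j>m-2$. By obstruction
theory,
\[
\log_p\bigl|[BV,\Omega P]\bigr|\ \leq\
\sum_{j\leq m-2}\log_p|\pi_j\Omega P|\cdot\dim H^jBV\ =\ O(v^{m-2}).
\]
On the other hand, let $t_1,\dots,t_v$ be a basis of $H^1BV$. The classes
$\beta(t_{i_1}\cdots t_{i_{m-1}})$, for $i_1<\dots<i_{m-1}$, are non-zero and involve
different sets of indices, so they are linearly independent. Thus the image of $\beta$ in
$H^mBV$ has dimension at least $\binom{v}{m-1}$. For large $v$ this is a contradiction.

\end{document}
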